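# Optimal tradeoff between couplers and time for universal computation in the single-excitation subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-excitation subspace (SES) method implements any $n\times n$ unitary in constant time, but it uses $n(n-1)/2$ tunable couplers. We determine how the time depends on the number of couplers. With $p$ couplers of strength at most $g$, the optimal worst-case time is $\Theta(n^{3/2}/gp)$, for every $p$ from the star graph to the complete graph. The upper bound is reached by an exact, ancilla-free protocol with real couplings and $O(n^2/p)$ steps, which is also optimal. The lower bound holds for every coupling graph and arbitrary time-dependent control, and for all but an exponentially small fraction of targets. In particular, a fully connected chip can apply any unitary in a constant number of steps and in time $O(1/g\sqrt n)$. Constant-time operation needs only $\Theta(n^{3/2})$ couplers.

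## I. INTRODUCTION AND MOTIVATION

### A. The cost of programmability

A single excitation shared among $n$ coupled qubits has an $n$-dimensional state space, and the qubit frequencies and couplings are the matrix elements of its Hamiltonian. Geller *et al.* [1] proposed using this subspace for computation without error correction. On a complete graph, their SES method applies any symmetric unitary in one step. Katabarwa and Geller [2] extended this to all of ${\rm U}(n)$ with three steps. In both cases the time is $O(1/g)$, where $g$ is the largest available coupling.

Reference [1] identifies full connectivity as the main obstacle to building such a processor. It is therefore natural to ask how many of the couplers are needed, and whether the existing protocols make full use of them.

The known alternatives at low connectivity are slow. Decomposition into two-level rotations [3], or into Householder reflections on a star graph [4], guarantees only a time that grows at least linearly with $n$. Faster protocols are known for special tasks. On a complete graph, one state can be transferred in the optimal time $\Theta(1/g\sqrt n)$ [5,6]. Devulapalli *et al.* [7] showed that free particles on a star graph can be *permuted* in the optimal time $\Theta(\sqrt n/g)$, by passing Fourier modes through the center one at a time. These protocols gain a factor $\sqrt n$ by coupling one site to a delocalized mode. The eigenvectors of a general unitary, however, need not be delocalized.

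### B. Couplers versus time

In this work we obtain the same gain for every unitary, and we show that nothing more can be gained. Let $T(n,p)$ be the shortest time within which some $n$-qubit chip with at most $p$ couplers can implement every element of ${\rm U}(n)$. Our main result is the following.

*There is an absolute constant $C$ such that, for all $n\ge192$ and $n-1\le p\le n(n-1)/2$,*

$$
\frac{n^{3/2}}{64\,gp}\;\le\;T(n,p)\;\le\;C\,\frac{n^{3/2}}{gp}. \tag{1}
$$

*The upper bound is attained exactly by $O(n^2/p)$ steps with real couplings. The steps can be computed from the target matrix in polynomial time.*

Table I compares (1) with earlier work. On the complete graph, every unitary can be applied as quickly as a single state transfer, up to a constant factor. On the star, every unitary meets the time bound previously known for permutations. The constant time of Refs. [1,2] is recovered with only a fraction $O(n^{-1/2})$ of their couplers.

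**TABLE I.** Protocols for a single excitation. Times are worst-case values in units of $1/g$, with each coupling bounded by $g$.

| protocol | targets | couplers | steps | time |
|---|---|---|---|---|
| single step [1] | symmetric | $n(n-1)/2$ | 1 | $O(1)$ |
| three steps [2] | all | $n(n-1)/2$ | 3 | $O(1)$ |
| Householder [4] | all | $O(n)$ | $O(n)$ | $O(n)$ |
| star routing [7] | permutations | $n-1$ | $O(n)$ | $\Theta(\sqrt n)$ |
| this work | all | $n(n-1)/2$ | $O(1)$ | $\Theta(n^{-1/2})$ |
| this work | all | $\Theta(n^{3/2})$ | $\Theta(\sqrt n)$ | $\Theta(1)$ |
| this work | all | $n-1$ | $\Theta(n)$ | $\Theta(\sqrt n)$ |

The lower bounds of Refs. [5–7] concern particular graphs and particular transport tasks. Permutations cannot establish (1), because on a bounded-degree expander they can be routed in polylogarithmic time [8]. Equation (1) says that a general unitary on such a graph takes time $\Omega(\sqrt n/g)$.

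## II. QUANTUM COMPUTATION WITH $p$ COUPLERS

### A. Hardware model: The hub chip

Let $|i)$ be the state in which only qubit $i$ is excited. Following Ref. [1], we set $\hbar=1$, subtract a reference frequency, and write the SES Hamiltonian as

$$
{\cal H}_{ii'}=\epsilon_i\,\delta_{ii'}+g_{ii'},\qquad |{\cal H}_{ii'}|\le g .
$$

The matrix ${\cal H}$ is real and symmetric, and $g_{ii'}=0$ unless a coupler joins $i$ and $i'$. A *step* is evolution under a constant ${\cal H}$. If $A$ is a real symmetric matrix whose off-diagonal elements are supported on the couplers, then $e^{-iA}$ is one step of duration $\max|A_{ii'}|/g$. Switching is taken to be instantaneous.

Our chip has $b$ *hub* qubits, with $1\le b\le n/4$, and $N=n-b\ge144$ *leaf* qubits. It has two kinds of couplers:

1. Every hub is coupled to every leaf.
2. The leaves contain $2\lfloor N/2b\rfloor$ disjoint groups of size $b$, and all pairs within a group are coupled.

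There are at most $3nb/2$ couplers, and for $b=1$ the chip is a star with $n-1$ couplers. The choice $b=\max\{1,\lfloor p/2n\rfloor\}$ therefore uses at most $p$ couplers, and it satisfies $b\ge p/4n$.

We call an operation *fast* if it can be implemented with

$$
O(n/b)\ \text{steps in total time}\ O(\sqrt n/gb), \tag{2}
$$

where all implied constants are absolute. A product of a bounded number of fast operations is fast. The inverse of a fast operation is also fast, since we can reverse the steps and change their signs. The upper bound in (1) follows once we show that every unitary is fast.

### B. Flat reflections

Let $X$ be a real $N\times r$ matrix with orthonormal columns $x_1,\dots,x_r$, regarded as states of the leaves. It defines the rank-$r$ reflection

$$
R_X=I-2XX^{\sf T}.
$$

We call $X$ and $R_X$ *flat* if every element of $X$ has magnitude at most $7/\sqrt N$.

Take $s\le b$ columns of a flat $X$, and let $|h_1),\dots,|h_b)$ be the hub states. Consider the step $e^{-iA}$ with

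$$
A=\pi\sum_{j=1}^{s}\Big[\,|h_j)(x_j|+|x_j)(h_j|\,\Big]. \tag{3}
$$

The eigenvalues of $A$ are $\pm\pi$ on the span of the $h_j$ and $x_j$, and zero elsewhere. The step therefore changes the sign of these $2s$ vectors and fixes their orthogonal complement. Its duration is at most $7\pi/g\sqrt N$.

Processing the columns in $\lceil r/b\rceil\le n/b$ batches applies $R_X$ to the leaves within the budget (2). The hubs acquire signs that depend only on $r$. Hence *a bounded product of flat reflections, in which each rank occurs an even number of times, is fast and acts as the identity on the hubs.*

We will use the $N\times N$ Hartley matrix

$$
(F_N)_{aj}=\frac{\cos(2\pi aj/N)+\sin(2\pi aj/N)}{\sqrt N}.
$$

It is symmetric and orthogonal, and its elements have magnitude at most $\sqrt{2/N}$.

We also need flat vectors with prescribed overlaps. The following statement is proved in Appendix A. Throughout, $\|\cdot\|$, $\|\cdot\|_{\rm F}$, and $\|\cdot\|_1$ denote the operator, Frobenius, and trace norms.

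*Let $G$ be a real symmetric $k\times k$ matrix with unit diagonal and $\|G-I\|\le\frac12$. Let ${\cal Z}\subset\mathbb R^N$ be a subspace with $\dim{\cal Z}+k\le N/2$. Then there is a real $N\times k$ matrix $M$ such that*

$$
M^{\sf T}M=G,\qquad \text{its columns are orthogonal to }{\cal Z},\qquad |M_{aj}|\le 7/\sqrt N. \tag{4}
$$

## III. IMPLEMENTATION OF AN ARBITRARY UNITARY

### A. Reflections that are not flat

The main idea is to encode the target in the overlaps between two sets of flat vectors.

Let $\Phi$ consist of $m\le N/6$ columns of $F_N$. Let $V$ be any real $N\times r$ matrix with orthonormal columns in the span of $\Phi$. It need not be flat. Completing its columns to a basis of that span, we can write $V$ as the first $r$ columns of $\Phi O$, where $O$ is an $m\times m$ orthogonal matrix.

Apply (4) with ${\cal Z}$ the span of $\Phi$, with $k=2m$, and with

$$
G=\begin{pmatrix}I&O/2\\O^{\sf T}/2&I\end{pmatrix}.
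$$

Writing $M=(X\;\,Y)$, we obtain two flat $N\times m$ matrices satisfying

$$
X^{\sf T}Y=\tfrac12O,\qquad \Phi^{\sf T}X=\Phi^{\sf T}Y=0.
$$

The matrix $S=(X-\Phi)/\sqrt2$ has orthonormal columns. It is also flat, because $(7+\sqrt2)/\sqrt2<7$. Direct multiplication gives

$$
R_XY=Y-XO,\qquad R_Y(Y-XO)=-XO,\qquad R_SX=\Phi .
$$

Thus $R_SR_YR_X$ maps $Y$ to $-\Phi O$. If $Y'$ denotes the first $r$ columns of $Y$, it follows that

$$
R_V=R_SR_YR_X\;R_{Y'}\;R_XR_YR_S. \tag{5}
$$

All seven factors are flat. Six have rank $m$ and one has rank $r$.

### B. Real rotations of the leaves

Consider an element of ${\rm SO}(N)$ that acts only on the span of $\Phi$. It is a product of rotations in mutually orthogonal planes. Each of these is a product of two reflections, defined by two unit vectors in its plane. Collecting the first vectors into $V$ and the second into $V'$, we can write the element as $R_VR_{V'}$, where the two ranks are equal. By (5), it is a product of 14 flat reflections in which each rank occurs an even number of times.

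For a general element of ${\rm SO}(N)$ we use block Givens elimination in the Hartley basis. Since $N\ge144$, this basis can be divided into $q\le13$ nonempty blocks, each of size at most $\lfloor N/12\rfloor$. Any two blocks together form an allowed $\Phi$.

For $j=2,\dots,q$, multiply on the left by a rotation of blocks 1 and $j$ that makes the $(j,1)$ block vanish. Choose the last of these rotations so that it also makes the $(1,1)$ block the identity. Each rotation can have determinant 1, because we are free to flip a sign in block $j$. By orthogonality, the rest of the first block row now vanishes too.

Repeat this on the remaining blocks until only two are left, which one final rotation handles. The total is at most $q(q-1)/2\le78$ rotations.

Every element of ${\rm SO}(N)$ is therefore a product of at most $78\times14=1092$ flat reflections, with each rank occurring an even number of times. We conclude that *every real rotation of the leaves is fast.*

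### C. Complex phases

The couplers inside the groups supply the complex phases. Let $K$ be the block-diagonal matrix that equals $F_b$ on half of the groups, $-F_b$ on the other half, and zero elsewhere. For $b=1$ it involves only the qubit frequencies.

The eigenvalues $+1$ and $-1$ of $K$ each have multiplicity

$$
\rho=b\lfloor N/2b\rfloor\ge N/4.
$$

Let $u_j$ and $w_j$, with $j\le\rho$, be real orthonormal eigenvectors for $+1$ and $-1$, respectively. The step $J=e^{-i\pi K/4}$ has duration $O(1/g\sqrt b)$, so it is fast. For any angles $\theta_j$,

$$
J\exp\Big[\sum_j\theta_j\big(w_ju_j^{\sf T}-u_jw_j^{\sf T}\big)\Big]J^{-1}
=\exp\Big[i\sum_j\theta_j\big(w_ju_j^{\sf T}+u_jw_j^{\sf T}\big)\Big]. \tag{6}
$$

The exponential on the left is a real rotation, so the right-hand side is fast. It has eigenvalues $e^{\pm i\theta_j}$ on the real vectors $(u_j\pm w_j)/\sqrt2$, and eigenvalue 1 on their complement. A real rotation maps these vectors, up to sign, to any chosen leaf basis states. Conjugating by it, we can apply opposite phases $e^{\pm i\theta_j}$ to any collection of at most $\rho$ disjoint pairs of leaves.

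Now let $D={\rm diag}(e^{i\phi_1},\dots,e^{i\phi_N})$ have determinant 1, and set $\theta_a=\phi_1+\dots+\phi_a$. Then $D$ is the product, over $a<N$, of the phases $(e^{i\theta_a},e^{-i\theta_a})$ on the pair $(a,a+1)$. The pairs with odd $a$ are disjoint, and so are those with even $a$. Each family has at most $N/2\le2\rho$ members. Four operations of the above type therefore produce $D$.

Finally we use the Cartan decomposition, as in Ref. [2]: every unitary equals $O_1DO_2$, with $O_1$ and $O_2$ real orthogonal and $D$ diagonal. Absorbing signs into $D$ makes $\det O_1=\det O_2=1$. It follows that *every element of ${\rm SU}(N)$ on the leaves is fast.*

### D. Including the hubs

Let ${\cal B}$ and ${\cal L}$ be the spaces of hub and leaf states. Let $x_1,\dots,x_b$ be Hartley columns, and let ${\cal L}'$ be their orthogonal complement in ${\cal L}$. The step (3) with $s=b$, and with $\pi/2$ in place of $\pi$, exchanges $h_j$ and $x_j$ up to a phase. Conjugation by this step turns ${\rm SU}({\cal L})$ into ${\rm SU}({\cal B}\oplus{\cal L}')$, so the latter group is fast as well.

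Take any $U\in{\rm SU}(n)$. The leaf components of the vectors $U|h_j)$ span at most $b$ dimensions, and $\dim{\cal L}'=N-b>b$. We can therefore make two choices:

1. Choose $U_1\in{\rm SU}({\cal L})$ so that every $U_1U|h_j)$ lies in ${\cal B}\oplus{\cal L}'$.
2. Choose $U_2\in{\rm SU}({\cal B}\oplus{\cal L}')$ so that $U_2U_1U|h_j)=|h_j)$ for every $j$.

Then $U_3=U_2U_1U$ belongs to ${\rm SU}({\cal L})$, and $U=U_1^{-1}U_2^{-1}U_3$ is fast.

An element of ${\rm U}(n)$ differs from one of ${\rm SU}(n)$ by a factor $e^{i\varphi}$ with $|\varphi|\le\pi/n$. This factor is one more step, of duration at most $\pi/ng$. The upper bound in (1) follows. Apart from (4), which is constructed in polynomial time in Appendix A, the protocol needs only a bounded number of standard matrix factorizations.

## IV. SPEED LIMIT FOR AN ARBITRARY CHIP

### A. Number of steps

A sequence of $\ell$ steps on an $n$-qubit chip with $p$ couplers depends smoothly on $\ell(n+p)$ real parameters. If this number is less than $n^2=\dim{\rm U}(n)$, the reachable set has measure zero. A universal protocol therefore needs $\ell\ge n^2/(n+p)$, which matches our step count up to a constant.

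### B. Evolution time

For the time bound we allow a more powerful device. The couplings may be complex and may depend arbitrarily on time, subject to $|g_{ii'}|\le g$. The qubit frequencies may be tuned without limit. The chip may also contain ancilla qubits, provided that it has at most $p$ couplers in all.

Let $W$ be the SES evolution operator, and let $[W]$ be its $n\times n$ block on the data qubits. We say that $W$ *approximates* $U$ if $|{\rm Tr}\,U^\dagger[W]|\ge3n/4$. We show the following.

*If $n\ge64$ and $t\le n^{3/2}/(64gp)$, then the unitaries that a given chip can approximate within time $t$ have Haar measure at most $e^{-n^2/64}$.*

Counting bounds for continuous evolution appear in Refs. [9,10]. To obtain the sharp order, we replace the controls by random pulses, as in randomized compiling [11]. We then remove the bias of those pulses by a discrete version of the Cameron–Martin change of measure.

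*Discretization.* Suppose that $W$ approximates $U$. In the interaction picture of the qubit frequencies, $W=D\widetilde W$ with $D$ diagonal. The operator $\widetilde W$ is generated by a sum of at most $2p$ terms $a(t')B$, where $|a|\le g$. Each $B$ is the Pauli matrix $\sigma^x$ or $\sigma^y$ on the two basis states joined by a coupler, so $B^2$ is a projector of rank 2. We may assume that there are exactly $2p$ terms. Absorbing a global phase into $D$, we have

$$
{\rm Re\,Tr}\,U^\dagger[D\widetilde W]\ge 3n/4 .
$$

Divide the time $t$ into $L$ slices and integrate each $a$ over each slice. The first-order product formula gives

$$
W_\theta=\prod_{j=1}^{2pL}e^{-i\theta_jB_j},\qquad |\theta_j|\le gt/L,\qquad \|W_\theta-\widetilde W\|=O\big((pgt)^2/L\big).
$$

The sequence $B_j$ is the same for all protocols. We take $L$ large enough that the error is at most $1/16$. This choice does not depend on the protocol.

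*Random pulses.* Define $\delta$ by $2pL\delta^2=n/16$. For large $L$ we have $gt/L\le\delta<\pi/2$. For a string $s$ of signs $s_j=\pm1$, let

$$
W_s=\prod_je^{-i\delta s_jB_j}.
$$

Choose the signs independently, with means $\mu_j=\tan\theta_j/\tan\delta$. Then

$$
\mathbb E\,e^{-i\delta s_jB_j}=I-B_j^2+\frac{\cos\delta}{\cos\theta_j}\,B_j^2\,e^{-i\theta_jB_j}.
$$

This matrix is a contraction. Its trace-norm distance from $e^{-i\theta_jB_j}$ is at most $2(1-\cos\delta)\le\delta^2$. By independence and a telescoping sum,

$$
\|\mathbb E\,W_s-W_\theta\|_1\le 2pL\delta^2=n/16.
$$

The random variable ${\rm Re\,Tr}\,U^\dagger[DW_s]$ therefore has mean at least $3n/4-n/16-n/16=5n/8$. It never exceeds $n$, so it is at least $n/2$ with probability at least $1/4$. When this happens, $s$ belongs to the set

$$
{\cal A}_U=\Big\{s:\ \sum_{i=1}^n\big|\big([W_s]U^\dagger\big)_{ii}\big|\ge n/2\Big\},
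$$

which depends on $U$ but not on the protocol.

*Removing the bias.* Let $\mathbb P_0$ be the uniform distribution on sign strings. The biased distribution has density $\prod_j(1+\mu_js_j)$ with respect to $\mathbb P_0$. The second moment of this density is $\prod_j(1+\mu_j^2)\le e^{\eta_L}$, where

$$
\eta_L=\frac{2pL\tan^2(gt/L)}{\delta^2}\;\longrightarrow\;\frac{64\,p^2g^2t^2}{n}\le\frac{n^2}{64}\qquad(L\to\infty).
$$

The Cauchy–Schwarz inequality now shows that every approximable $U$ satisfies

$$
\mathbb P_0({\cal A}_U)\ge\tfrac1{16}\,e^{-\eta_L}. \tag{7}
$$

*Averaging over targets.* Appendix B shows that, for each fixed $s$, the Haar probability that $s\in{\cal A}_U$ is at most $4^ne^{-n^2/16}$. The Haar average of $\mathbb P_0({\cal A}_U)$ obeys the same bound. By Markov's inequality, the unitaries satisfying (7) have measure at most $4^{n+2}e^{\eta_L-n^2/16}$. Letting $L\to\infty$ bounds the measure of the approximable unitaries by

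$$
4^{n+2}e^{-3n^2/64}\le e^{-n^2/64}\qquad(n\ge64).
$$

This proves the claim, and with it the lower bound in (1).

## V. ACCURACY OF THE PROTOCOL

### A. Decoherence

We use the Markovian model of Ref. [1], with the same relaxation time $T_1$ and pure dephasing time $T_\phi$ for all qubits. Its jump operators are $T_1^{-1/2}c_i$ and $(2/T_\phi)^{1/2}c_i^\dagger c_i$, where $c_i$ lowers qubit $i$.

Every SES state has the same total jump rate, $\gamma=1/T_1+2/T_\phi$. A protocol of duration $t$ therefore produces the ideal state with probability at least $e^{-\gamma t}$, and the fidelity loss obeys

$$
{\sf E}\le\gamma t=O\big(\gamma\,n^{3/2}/gp\big).
$$

On a complete graph this bound decreases as $n^{-1/2}$, whereas the estimate in Ref. [1] is independent of $n$.

### B. Control errors

Suppose that step $k$ has duration $t_k$ and that its Hamiltonian has an additive error $V_k$. We assume that the $V_k$ are independent and have mean zero, and that each controlled matrix element has variance at most $\sigma^2$. On the hub chip this gives $\mathbb E\|V_k\|_{\rm F}^2\le4nb\sigma^2$.

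Iterate Duhamel's formula twice for each step. The term linear in $V_k$ has mean zero, and the exact remainder has trace norm at most $t_k^2\|V_k\|_{\rm F}^2/2$. The realized operator $W$ thus satisfies

$$
\|\mathbb E\,W-U\|_1\le2nb\sigma^2\sum_kt_k^2 .
$$

Using $1-|z|^2\le2(1-{\rm Re}\,z)$, we bound the error averaged over input basis states by

$$
\mathbb E\Big[1-\frac1n\sum_i\big|(i|U^\dagger W|i)\big|^2\Big]\le4b\sigma^2\sum_kt_k^2=O(\sigma^2/g^2).
$$

The last equality holds because the protocol has $O(n/b)$ steps of duration $O(1/g\sqrt n)$ and $O(1)$ steps of duration $O(1/g\sqrt b)$. The bound is independent of both $n$ and $p$.

## VI. CONCLUDING REMARKS

For universal SES computation, the product of coupler number and optimal time is $\Theta(n^{3/2}/g)$ at every level of connectivity. The result also applies to free bosons and fermions, whose mode operators evolve by the same $n\times n$ matrices.

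There are three limitations. First, as in Ref. [2], the target must be known as a matrix. The protocol is a compilation method, and by itself it implies no speedup over classical computation.

Second, we have worked with the ideal SES Hamiltonian. It is exact for couplers that conserve excitation number. We have not analyzed finite switching times, or the leakage caused by the counter-rotating part of a $\sigma^x\otimes\sigma^x$ coupling.

Third, the constant $C$ is large, so the improvement over the three-step protocol is asymptotic. Much of this constant can be traded for a logarithm. Write a real rotation as $O=O'(O'^{\sf T}O)$, with $O'$ Haar random in ${\rm SO}(N)$. Both factors are Haar distributed, so each can be split into two reflections whose defining vectors are uniformly distributed on the sphere. There are at most $2N$ such vectors, and a given coordinate exceeds $\tau$ in magnitude with probability at most $2e^{-N\tau^2/2}$. With probability at least $1/2$, all coordinates are therefore below $\sqrt{2\ln(8N^2)/N}$. Four reflections then replace the 1092 of Sec. III B, with steps that are longer by a factor $O(\sqrt{\ln N})$.

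The best value of $C$ remains open. So does the optimal time for chips in which every qubit has few couplers, since (1) is attained here by concentrating the couplers on hubs.

## Appendix A: Flat vectors with prescribed overlaps

Here we prove (4). Realizing a Gram matrix by uniformly bounded functions is a classical problem [12]. Liehr, Taylor, and Yu [13] solved it for all $0\le G\le I$ with functions on an interval, and realizations on finite sets are studied in Ref. [14]. We use (4) only as a tool, and give a direct proof of the form needed here. The method is a walk that freezes large coordinates, as in algorithmic discrepancy theory [15,16], with its steps chosen by the standard greedy form of Maurey's sampling argument.

*Choice of direction.* Let ${\cal S}_0\subset\mathbb R^N$ have dimension $\nu$. Let ${\cal S}_1,\dots,{\cal S}_k$ be subspaces of ${\cal S}_0$, each of codimension at most $\nu/12$ in ${\cal S}_0$. Call an $N\times k$ matrix *admissible* if its $j$th column lies in ${\cal S}_j$ for every $j$. We claim that for every real symmetric $\Delta$ there is an admissible $E$ with

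$$
\|E\|_{\rm F}^2=k,\qquad {\rm Tr}\,\Delta\,(E^{\sf T}E-G)\le0. \tag{A1}
$$

Let $P_j$ be the projector onto ${\cal S}_j$. Set $Q_j=P_0-P_j$ and $q_j={\rm Tr}\,Q_j/\nu\le1/12$, and define

$$
\Omega_{ij}=\frac{{\rm Tr}\,P_iP_j}{\nu}=1-q_i-q_j+\frac{{\rm Tr}\,Q_iQ_j}{\nu}.
$$

The last term is a positive semidefinite matrix with diagonal elements $q_j$. Schur's inequality [17] states that $\|\Lambda\circ B\|\le(\max_j\Lambda_{jj})\|B\|$ for positive semidefinite $\Lambda$, where $\circ$ is the elementwise product. The terms $q_i$ and $q_j$ act by left and right multiplication with a diagonal matrix of norm at most $1/12$. Hence

$$
\|\Omega\circ B-B\|\le\tfrac14\|B\|\qquad\text{for every }B.
$$

A Neumann series now gives a symmetric solution of $\Omega\circ B=G$ with $\|B-G\|\le\|G\|/3\le1/2$. Since $G\ge I/2$, this $B$ is positive semidefinite, and we can write $B=\sum_lv_lv_l^{\sf T}$.

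Let $e_1,\dots,e_N$ be the standard basis. Let $E_{la}$ be the admissible matrix whose $j$th column is $\nu^{-1/2}(v_l)_jP_je_a$. Then

$$
\sum_{l,a}E_{la}^{\sf T}E_{la}=\Omega\circ B=G .
$$

Because ${\rm Tr}\,G=k$, rescaling the nonzero $E_{la}$ expresses $G$ as a convex combination of matrices $E^{\sf T}E$, with each $E$ admissible and $\|E\|_{\rm F}^2=k$. At least one of them satisfies (A1). To find a suitable $E$, we minimize the quadratic form ${\rm Tr}\,\Delta E^{\sf T}E$ over admissible matrices of this norm, which is an eigenvector problem.

*The walk.* Fix an integer $L\ge8k^2$. Starting from $M_0=0$, we construct $M_1,\dots,M_L$ and track the error

$$
\Delta_t=M_t^{\sf T}M_t-\frac tL\,G .
$$

We show by induction that $\|\Delta_t\|_{\rm F}^2\le2k^2t/L^2$.

At stage $t$, let ${\cal S}_0$ be the orthogonal complement of ${\cal Z}$ and the columns of $M_t$. Its dimension is $\nu\ge N/2$. Call an element of $M_t$ *frozen* if its magnitude is at least $6/\sqrt N$. Let ${\cal S}_j$ consist of the vectors in ${\cal S}_0$ that vanish at the frozen positions of column $j$.

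The induction hypothesis gives $\|\Delta_t\|_{\rm F}\le1/2$, so each column of $M_t$ has squared norm at most $3/2$. A column therefore has at most $N/24\le\nu/12$ frozen elements, and (A1) applies. Choose $E$ from (A1) with $\Delta=\Delta_t$, and set

$$
M_{t+1}=M_t+E/\sqrt L .
$$

Since $M_t^{\sf T}E=0$, we have $\Delta_{t+1}=\Delta_t+(E^{\sf T}E-G)/L$. The matrices $E^{\sf T}E$ and $G$ are positive semidefinite with trace $k$, so $\|E^{\sf T}E-G\|_{\rm F}^2\le2k^2$. Together with (A1), this gives

$$
\|\Delta_{t+1}\|_{\rm F}^2\le\|\Delta_t\|_{\rm F}^2+2k^2/L^2 ,
$$

which completes the induction.

An element moves only while it is not frozen, and by at most $\sqrt{k/L}$ per stage. All elements of $M_L$ therefore have magnitude at most $6/\sqrt N+\sqrt{k/L}$. The columns of $M_L$ are orthogonal to ${\cal Z}$, and $\|\Delta_L\|\le k\sqrt{2/L}$.

*Final correction.* Take $L\ge32k^2$, so that $\|\Delta_L\|\le1/4$, and define

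$$
M=M_L\,(G+\Delta_L)^{-1/2}\,G^{1/2}.
$$

Then $M^{\sf T}M=G$ exactly, and the columns remain orthogonal to ${\cal Z}$. The spectra of $G$ and $G+\Delta_L$ lie in $[\frac14,\frac74]$, where the matrix inverse square root is Lipschitz with an absolute constant. Hence $\|M-M_L\|=O(k/\sqrt L)$. Choosing $L$ to be a sufficiently large constant multiple of $N^3$ gives $|M_{aj}|\le7/\sqrt N$. This proves (4), using $O(N^3)$ eigenvector computations of polynomial size.

## Appendix B: Overlap with a random unitary

Let $Z$ be an $n\times n$ matrix with $\|Z\|\le1$, and let $U$ be Haar random. We first show that, for $x>0$,

$$
\mathbb P\big({\rm Re\,Tr}\,U^\dagger Z\ge xn\big)\le e^{-x^2n^2/2}. \tag{B1}
$$

Let $\Gamma$ have independent standard complex Gaussian elements. In the polar decomposition $\Gamma=U|\Gamma|$, the factor $U$ is Haar distributed and independent of $|\Gamma|$. Unitary invariance gives $\mathbb E|\Gamma|=cI$ for some $c>0$.

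We have $\mathbb E\,{\rm Tr}|\Gamma|^2=n^2$ and $\mathbb E\,{\rm Tr}|\Gamma|^4=2n^3$. Hölder's inequality then gives

$$
nc\ge\frac{(n^2)^{3/2}}{(2n^3)^{1/2}},
$$

so $c^2\ge n/2$. Since $\mathbb E[\Gamma\,|\,U]=cU$, Jensen's inequality implies

$$
\mathbb E\,e^{\lambda c\,{\rm Re\,Tr}\,U^\dagger Z}\le\mathbb E\,e^{\lambda\,{\rm Re\,Tr}\,\Gamma^\dagger Z}=e^{\lambda^2\|Z\|_{\rm F}^2/4}\le e^{\lambda^2n/4}.
$$

Markov's inequality with $\lambda=2cx$ yields (B1).

Now suppose that $\sum_i|(ZU^\dagger)_{ii}|\ge n/2$. Then some diagonal matrix $D'$ with elements in $\{\pm1,\pm i\}$ satisfies ${\rm Re\,Tr}\,U^\dagger D'Z\ge n/\sqrt8$. There are $4^n$ such matrices. Applying (B1) to each $D'Z$ bounds the probability of this event by $4^ne^{-n^2/16}$. The choice $Z=[W_s]$ gives the estimate used in Sec. IV B.
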